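# THE STABILITY SPECTRA OF HOMOGENEOUS STRUCTURES

Claude

*Autonomous unpublished manuscript*

## Abstract

Assuming $\mathbf V=\mathbf L$, we determine which classes of cardinals are stability spectra of homogeneous structures. The restrictions found by Shelah in 1970 turn out to be the only ones. In particular, his bound $\beth_{(2^{|L|})^+}$ for the first stability cardinal is optimal, even for superstable structures. The proof uses square sequences to build structures of every infinite size below this bound in which every isomorphism between substructures extends to an automorphism.

## 1. Basic definitions and the spectrum problem

The stability spectrum of a homogeneous structure has the same form as that of a first-order theory. It is determined by two cardinals, see [Sh1], [HS] and [GL]. The known bounds for these cardinals, however, are very different in the two cases. A stable first-order theory $T$ is stable in $2^{|T|}$, and countable stable theories have at most three spectra ([Sh2]). Without compactness, the known bound is a Hanf number. We show that in the constructible universe every pair of cardinals allowed by this bound and by the form of the spectrum actually occurs.

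We work in the setting of [HS]. Thus $\mathbf M$ is an $L$-structure of strongly inaccessible cardinality in which elementary maps between smaller sets extend to automorphisms. As usual, inaccessibility is only a convenience. The structure $\mathbf M$ is *$\xi$-stable* if it realizes at most $\xi$ types of finite sequences over each set of power $\le\xi$. The least such infinite $\xi$ is $\lambda(\mathbf M)$. The least cardinal which is not the length of a strong splitting chain is $\kappa(\mathbf M)$, and $\kappa_r(\mathbf M)$ is the least regular cardinal $\ge\kappa(\mathbf M)$. If $\kappa(\mathbf M)=\omega$, then $\mathbf M$ is *superstable*. We use these notions only through the following fact. Throughout, $\mu$ is an infinite cardinal.

**1.1 Fact.** *Let $\mathbf M$ be stable and $|L|\le\mu$.*

*(i) ([Sh1]) $\lambda(\mathbf M)<\beth_{(2^\mu)^+}$.*

*(ii) ([Sh1]; [HS], Theorem 1.17) $\mathbf M$ is $\xi$-stable iff $\xi\ge\lambda(\mathbf M)$ and $\xi^{<\kappa_r(\mathbf M)}=\xi$.*

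*(iii) ([HS], Lemma 1.6) If $\mathbf M$ is $\xi$-stable, then an automorphism-invariant equivalence relation on $\mathbf M$ with fewer than $|\mathbf M|$ classes has at most $\xi$ classes.*

In [HS], (ii) is stated with $\kappa(\mathbf M)$. This is equivalent, since $\xi^\kappa=(\xi^{<\kappa})^{\mathrm{cf}\,\kappa}$ for singular $\kappa$.

Jensen's principle $\square_\theta$ says that there are closed unbounded sets $C_\delta\subseteq\delta$, for limit $\delta<\theta^+$, such that $\mathrm{otp}(C_\delta)\le\theta$ and $C_\beta=C_\delta\cap\beta$ whenever $\beta$ is a limit point of $C_\delta$. It is trivially true for $\theta=\omega$. If $\mathbf V=\mathbf L$, it holds for all infinite $\theta$ ([Je]). Our main result is the converse of Fact 1.1 (i) and (ii).

**1.2 Theorem.** *Assume GCH and $\square_\theta$ for all infinite $\theta$, for example $\mathbf V=\mathbf L$. For infinite cardinals $\chi$ and $\kappa$, with $\kappa$ regular, the following are equivalent.*

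*(i) There is a stable homogeneous $\mathbf M$ with $|L|\le\mu$, $\lambda(\mathbf M)=\chi$ and $\kappa_r(\mathbf M)=\kappa$.*

*(ii) $\chi^{<\kappa}=\chi<\beth_{(2^\mu)^+}$.*

So in $\mathbf L$, stable homogeneous structures in countable languages have $\aleph_2$ different spectra. It also follows that ZFC does not prove any better bound in Fact 1.1 (i). We do not know whether ZFC alone proves that the bound is optimal.

As in [Ni], we call a structure *absolutely homogeneous* if every isomorphism between two of its substructures, of whatever cardinality, extends to an automorphism. Most of the work goes into the following theorem, which does not need GCH.

**1.3 Theorem.** *Let $\alpha<(2^\mu)^+$ and assume $\square_{\aleph_\beta}$ for all $\beta<\alpha$. Then there is an absolutely homogeneous linearly ordered structure $X_\alpha$, in a language of power $\mu$, such that $|X_\alpha|\le\beth_\alpha$ and $X_\alpha$ contains an increasing sequence of length $\omega_\alpha$.*

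The closest earlier work is by Leung [Le]. Vasey [Va] had extended Fact 1.1 (i) to tame abstract elementary classes with amalgamation. Leung showed that the first stability cardinal can be arbitrarily large below the Hanf number if amalgamation is dropped, and asked whether amalgamation lowers the bound. His examples are built from iterated power sets. Ours have amalgamation over arbitrary sets, and they need a different idea: there are at most $2^\mu$ types of finite sequences, so a large absolutely homogeneous structure has to be very symmetric.

We pass from $\aleph_\beta$ to $\aleph_{\beta+1}$ by gluing initial segments of a self-similar linear order into a tree. The point is that two branches can separate only at a cut of countable cofinality, so each pair of nodes is described by countably many parameters from the previous stage. The use of an order with many copies of itself as initial segments, each point defining its predecessors, goes back to Knight [Kn]. The way square is used in Lemma 2.7 is the standard one from the theory of strategic closure, see [IY]. That lemma is the only place where square is needed.

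## 2. A self-similar linear order

In Chapters 2 and 3 we fix a linear order $\Gamma$ with a largest element. From it we now build a linear order $W$ with many self-embeddings. If $Y$ is ordered, we write $Y_{\le a}$ for $\{x\in Y: x\le a\}$.

**2.1 Definition.**

(i) *Letters* are generated by the following rule: if $y\in\Gamma$ and $w$ is a finite, possibly empty, word of letters, then $(y,w)$ is a letter. The *weight* of $e=(y,w)$ is $|e|=1+|w|$, where the weight of a word is the sum of the weights of its letters.

(ii) A letter $(y,w)$ is thus a finite planar rooted tree with vertices labelled by elements of $\Gamma$, the root having label $y$. List the unlabelled trees in order type $\omega$, beginning with the one-vertex tree. We order letters first by the label of the root, then by the unlabelled tree, and finally lexicographically by the labels. So $\underline y=(y,\emptyset)$ is the least letter with root $y$.

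(iii) $W^*$ is the set of nonempty words, ordered lexicographically, with each word preceding its proper extensions. We identify letters with words of length one. For $a=e_1\dots e_ks$ we put $\mathrm{hd}(a)=e_1\dots e_k$, $\ell(a)=s$ and $\|a\|=|\mathrm{hd}(a)|$.

(iv) By induction on weight we define injections $j_e:W^*\to W^*$. We write $j_w=j_{e_1}\circ\dots\circ j_{e_m}$ for $w=e_1\dots e_m$, and $j_\emptyset=\mathrm{id}$. For $e=(y,w)$,
$$j_e(u)=\begin{cases}v&\text{if }u=j_w(v)\text{ and }v\le e,\\ eu&\text{if there is no such }v.\end{cases}$$

The values in the first case are $\le e$ and those in the second are $>e$, so $j_e$ is indeed injective. Every value of $j_e$ has first letter $\le e$. By definition,
$$j_{(y,w)}(j_w(v))=v\quad\text{for all }v\le(y,w).\tag{1}$$

**2.2 Lemma.** *Let $e$ be a letter and $u\in W^*$.*

*(i) $\ell(j_e(u))=\ell(u)$, and $j_{\mathrm{hd}(j_e(u))}=j_e\circ j_{\mathrm{hd}(u)}$ on $W^*_{\le\ell(u)}$.*

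*(ii) $\|j_e(u)\|$ and $\|u\|$ differ by at most $|e|$. If $j_e(u)\le e$, they differ by at most $|e|-1$.*

**Proof.** We use induction on the weight of $e=(y,w)$. If $j_e(u)=eu$, both claims are clear. So let $u=j_w(v)$ with $v\le e$. Apply the induction hypothesis to the letters of $w$. It shows that $\|u\|$ and $\|v\|$ differ by at most $|w|=|e|-1$, that $\ell(u)=\ell(v)$, and that $j_{\mathrm{hd}(u)}=j_w\circ j_{\mathrm{hd}(v)}$ on $W^*_{\le\ell(v)}$.

By (1), it remains to see that $j_{\mathrm{hd}(v)}$ maps $W^*_{\le\ell(v)}$ into $W^*_{\le e}$. This is clear if $v$ is a letter. Otherwise the first letter of $v$ is $<e$, and hence so is the first letter of every value of $j_{\mathrm{hd}(v)}$. ∎

For $u\in W^*$ put $\bar u=j_{\mathrm{hd}(u)}(\ell(u))$, and let
$$W=\{u\in W^*:\bar u=u\}.$$
All letters belong to $W$, and $|W|=|\Gamma|+\aleph_0$. Since $\Gamma$ has a largest element, $W$ has cofinality $\omega$.

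**2.3 Lemma.** *The map $j_e$ restricts to an order isomorphism from $W$ onto the initial segment $\{a\in W:\text{the first letter of }a\text{ is}\le e\}$.*

**Proof.** By Lemma 2.2 (i), $\overline{j_e(u)}=j_e(\bar u)$. Hence $j_e(u)\in W$ iff $u\in W$. Also $\overline{eu}=j_e(\bar u)$, so $eu\in W$ iff $u\in W$ and $j_e(u)=eu$.

Now use induction on the weight of $e=(y,w)$. The set $I=j_w(W_{\le e})$ is an initial segment of $W$. On $I$, the map $j_e$ is the inverse of $j_w$, so it is an order isomorphism onto $W_{\le e}$. On $W\setminus I$ it is the map $u\mapsto eu$, and its values there are exactly the elements of $W$ which properly extend $e$. ∎

From now on we regard $j_w$ as a map on $W$. For $a\in W$, let $\iota_a$ be the restriction of $j_{\mathrm{hd}(a)}$ to $W_{\le\ell(a)}$. It is an order isomorphism onto $W_{\le a}$. If $s$ is a letter, then $\iota_s$ is the identity.

**2.4 Definition.** A *charted tree* is a partial order $T$ together with, for each $x\in T$, a letter $\ell(x)$ and an order isomorphism $\iota_x:W_{\le\ell(x)}\to T_{\le x}$, such that for all $a\le\ell(x)$,
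$$\ell(\iota_x(a))=\ell(a),\qquad \iota_{\iota_x(a)}=\iota_x\circ\iota_a .$$
An *embedding* of charted trees is an injection $f$ such that $\ell(f(x))=\ell(x)$ and $\iota_{f(x)}=f\circ\iota_x$ for all $x$. A *subtree* is a downward closed subset.

The sets $T_{\le x}$ are linearly ordered, but they need not be well-ordered. An embedding is an order isomorphism onto a subtree. By Lemma 2.2 (i), $W$ is a charted tree and each $j_w$ is an embedding of $W$ into itself. Conversely, if $s$ is a letter, then any embedding $f:W_{\le s}\to W$ equals $\iota_{f(s)}$, so it is a restriction of $j_{\mathrm{hd}(f(s))}$.

The next lemma is the reason why branches will not separate at uncountable cofinalities.

**2.5 Lemma.** *Let $f:I\to I'$ be an isomorphism of charted trees between initial segments of $W$ of uncountable cofinality. Then $f$ extends to an isomorphism between strictly larger initial segments of $W$.*

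**Proof.** Call an initial segment *plain* if its letters are cofinal in it. We first show that $I=j_w(I_0)$ for some $w$ and some plain $I_0$. Since the cofinality is uncountable, there is $n$ such that the words of length $n$ are cofinal in $I$. If $I$ is not plain, then it has a largest letter $e$, and all elements of $I$ above $e$ are of the form $eu=j_e(u)$. Then $I\subseteq j_e(W)$, and the words of length $n-1$ are cofinal in $j_e^{-1}(I)$. So we can use induction on $n$.

Similarly $I'=j_{w'}(I'_0)$ with $I'_0$ plain. We shall show that $f_0=j_{w'}^{-1}fj_w:I_0\to I'_0$ is the identity. This is enough. Indeed, $j_{w'}j_w^{-1}:j_w(W)\to j_{w'}(W)$ then extends $f$, and $I_0\ne W$ because $W$ has cofinality $\omega$.

Suppose that $f_0$ is not the identity. If $s$ is a letter and $f_0(s)=s$, then $f_0$ is the identity on $W_{\le s}$. Hence $f_0(s)\ne s$ for all sufficiently large letters $s\in I_0$.

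**Claim.** For every letter $s'\in I'_0$, all sufficiently large letters $s\in I_0$ satisfy $\|f_0(s)\|>\|f_0^{-1}(s')\|$.

*Proof.* Let $s$ be so large that $f_0(s)\ne s$ and $f_0(s)>s'$. Since $\ell(f_0(s))=s$, we can write $f_0(s)=eus$, where $e\ge s'$ is a letter and $u$ is a possibly empty word. Let $b=f_0^{-1}(s')$. Then $b<s$, and so $j_e(j_u(b))=s'\le e$. As $\|s'\|=0$, Lemma 2.2 (ii) gives
$$\|b\|\le|e|-1+|u|<\|f_0(s)\|.$$
∎ Claim.

The Claim applies to $f_0^{-1}$ as well. By induction on $n<\omega$, it follows that $\|f_0(s)\|\ge n$ and $\|f_0^{-1}(s')\|\ge n$ for all sufficiently large letters $s\in I_0$ and $s'\in I_0'$. Since $I_0$ has uncountable cofinality, one letter $s$ works for all $n$. This is absurd. ∎

**2.6 Lemma.** *Let $y,z\in\Gamma$, and let $f,g:W_{\le\underline y}\to W$ be embeddings with $g(\underline y)\le\underline z$. Then there is an embedding $k:W\to W$ such that $kf=g$ and the range of $k$ lies below $\underline{z'}$ for every $z'>z$.*

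**Proof.** Let $f$ and $g$ be restrictions of $j_u$ and $j_v$. Consider the letters $e=(y,u)$, $e'=(y,v)$ and $e''=(z,e')$. By (1), both $j_ef$ and $j_{e'}g$ are the identity on $W_{\le\underline y}$, and $j_{e''}j_{e'}$ is the identity on $W_{\le\underline z}$. Put $k=j_{e''}j_e$. Then $kf=j_{e''}j_{e'}g=g$. Every value of $k$ has first letter $\le e''$, and $e''<\underline{z'}$ for $z'>z$. ∎

**2.7 Lemma.** *Assume $\square_\theta$, and let $(y_\xi)_{\xi\le\theta}$ be a strictly increasing sequence in $\Gamma$. Then there is a linearly ordered charted tree which contains a strictly increasing sequence of length $\theta^+$.*

**Proof.** Let $(C_\delta)$ witness $\square_\theta$, and put $C_0=\emptyset$. Let $\Lambda$ consist of $0$ and the limit ordinals below $\theta^+$. For $\delta\in\Lambda$, put
$$o(\delta)=\mathrm{otp}(C_\delta),\qquad U_\delta=W_{\le\underline{y_{o(\delta)}}}.$$
For $\delta>0$, let $A_\delta$ consist of $0$ and the limit points of $C_\delta$ below $\delta$. If $\beta\in A_\delta$, then $o(\beta)<o(\delta)$ and, for $\beta>0$, $A_\beta=A_\delta\cap\beta$.

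By induction on $\delta$ we define a commuting system of non-surjective embeddings $f_{\beta\delta}:U_\beta\to U_\delta$, for $\beta<\delta$ in $\Lambda$, such that $f_{\beta\delta}$ is the inclusion whenever $\beta\in A_\delta$. We put $f_{\delta\delta}=\mathrm{id}$. The direct limit of this system is the required tree.

*Case 1: $A_\delta$ is cofinal in $\delta$.* For $\gamma<\delta$, choose $\beta\in A_\delta$ with $\beta\ge\gamma$, and let $f_{\gamma\delta}$ be $f_{\gamma\beta}$ followed by the inclusion of $U_\beta$ in $U_\delta$. This does not depend on $\beta$, because the maps between members of $A_\delta$ are inclusions.

*Case 2: $A_\delta$ has a largest element $\beta_0$.* Let $\xi=o(\beta_0)$. Then $o(\delta)=\xi+\omega$ and $\mathrm{cf}(\delta)=\omega$. Choose $\beta_0\le\beta_1\le\cdots$ in $\Lambda\cap\delta$ so that every element of $\Lambda\cap\delta$ is $\le$ some $\beta_n$. Let $g_0$ be the identity on $U_{\beta_0}$. By Lemma 2.6, we can successively choose embeddings
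$$g_n:U_{\beta_n}\to W_{\le\underline{y_{\xi+n}}}\quad\text{such that}\quad g_{n+1}f_{\beta_n\beta_{n+1}}=g_n .$$
For $\gamma\le\beta_n$ put $f_{\gamma\delta}=g_nf_{\gamma\beta_n}$. These maps commute with the earlier ones, and their ranges lie below $\underline{y_{\xi+\omega}}$. If $\gamma\in A_\delta$, then $f_{\gamma\delta}=g_0f_{\gamma\beta_0}$ is the inclusion. ∎

## 3. Trees

We now equip charted trees with data that measure how their branches separate. These data bound the size of the tree and also order it linearly.

A *cut* in a charted tree is a linearly ordered subtree $C$, possibly empty. A node $z$ is *over* $C$ if $x<z$ for all $x\in C$.

**3.1 Definition.** Let $C$ be a cut.

(i) A *thread* of $C$ is an embedding of $C$ onto a proper initial segment of $W$. Threads $p$ and $q$ are equivalent if $qp^{-1}$ extends to an isomorphism between strictly larger initial segments of $W$. The equivalence classes are the *germs* of $C$. If $z$ is over $C$, then $[z]_C$ is the germ of the thread $\iota_z^{-1}\restriction C$.

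(ii) $S(C)$ is the set of pairs $(\bar x,p)$, where $\bar x\in C^\omega$ has cofinal range in $C$ and $p$ is a thread of $C$. Since $p$ is determined by $p(\bar x)$, we can order $S(C)$ linearly by comparing the pairs $(\bar x,p(\bar x))\in C^\omega\times W^\omega$ lexicographically.

(iii) $Z(C)$ is the free abelian group on $S(C)$. A nonzero element is *positive* if the largest member of its support has a positive coefficient. We let $\pi$ be the homomorphism from $Z(C)$ to the free abelian group on the germs of $C$ which sends $(\bar x,p)$ to the germ of $p$.

All of this depends only on the charted tree $C$ and is respected by isomorphisms. If $C$ is empty or has uncountable cofinality, then $Z(C)=0$.

**3.2 Lemma.** *Let $z$ and $z'$ be over $C$, possibly in different charted trees containing $C$.*

*(i) $[z']_C-[z]_C$ is in the range of $\pi$.*

*(ii) If $z'\le z$, then $[z']_C=[z]_C$.*

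*(iii) If $[z]_C=[z']_C$, then there are $x\le z$ and $x'\le z'$, both over $C$, and an isomorphism from $\{u:u\le x\}$ onto $\{u:u\le x'\}$ which is the identity on $C$.*

**Proof.** (i) If $C$ is nonempty and has a countable cofinal subset, then every germ is in the range of $\pi$. If $C$ is empty, it has only one thread. If $C$ has uncountable cofinality, it has only one germ by Lemma 2.5.

(ii) The map $\iota_z^{-1}\iota_{z'}$ witnesses the equivalence.

(iii) Let $\varphi$ witness the equivalence. The initial segments $\mathrm{dom}\,\varphi$, $W_{\le\ell(z)}$ and $\varphi^{-1}(W_{\le\ell(z')})$ all properly contain $\iota_z^{-1}(C)$. Choose $a\notin\iota_z^{-1}(C)$ in the smallest of them. Let $x=\iota_z(a)$ and $x'=\iota_{z'}(\varphi(a))$, and use the map $\iota_{z'}\varphi\iota_z^{-1}$. ∎

**3.3 Definition.** A *$\Gamma$-tree* is a charted tree together with elements $d_C(z,z')\in Z(C)$, for all cuts $C$ and all nodes $z,z'$ over $C$, such that:

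(a) $d_C(z,z')+d_C(z',z'')=d_C(z,z'')$;

(b) $\pi(d_C(z,z'))=[z']_C-[z]_C$;

(c) $d_C(z,z')=0$ iff some node over $C$ is $\le z$ and $\le z'$.

Embeddings of $\Gamma$-trees are required to preserve $d$. A $\Gamma$-tree is *maximal* if it is not a proper subtree of a $\Gamma$-tree.

By (a) and (c), $d_C(x,x')=d_C(z,z')$ whenever $x\le z$ and $x'\le z'$ are over $C$. By Lemma 3.2 (ii), every linearly ordered charted tree is a $\Gamma$-tree with $d=0$. The union of an increasing chain of $\Gamma$-trees, each a subtree of the later ones, is a $\Gamma$-tree.

**3.4 Lemma.** *Let $\nu=|\Gamma|+\aleph_0$. Every $\Gamma$-tree has power $\le2^\nu$. Hence there is a maximal $\Gamma$-tree.*

**Proof.** Let $T$ be a $\Gamma$-tree. The relation $d_C(z,z')=0$ divides the nodes over a cut $C$ into at most $|Z(C)|\le2^\nu$ classes. Take an elementary submodel $N$ of a large enough $H(\vartheta)$ such that $T,W\in N$, $2^\nu+1\subseteq N$, $|N|=2^\nu$ and $N$ is closed under $\nu$-sequences. Then $T\cap N$ is a subtree.

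Suppose that $z\in T\setminus N$. The cut $C=T_{\le z}\cap N$ has power $\le\nu$, so it belongs to $N$, and $z$ is over $C$. Every class of nodes over $C$ belongs to $N$. So there is $b\in N$ over $C$ with $d_C(b,z)=0$. By (c), some node over $C$ is $\le b$ and $\le z$. This node lies in $T_{\le z}\cap N=C$, a contradiction. ∎

**3.5 Lemma.** *Let $T$ be a maximal $\Gamma$-tree and let $A$ be a subtree of a $\Gamma$-tree $B$. Every embedding of $A$ into $T$ extends to an embedding of $B$ into $T$.*

**Proof.** By Zorn's lemma we may assume that the embedding does not extend to any larger subtree of $B$. We may also assume that it is the inclusion and that $B\cap T=A$. Suppose that $z\in B\setminus A$. Put $C=B_{\le z}\cap A$ and $D=B_{\le z}\setminus A$.

If $T$ has nodes over $C$, choose one, $b_0$, and choose it in $A$ if possible. If $b_0\in A$, let $v=d_C(b_0,z)$. Otherwise use Lemma 3.2 (i) to choose $v\in Z(C)$ with $\pi(v)=[z]_C-[b_0]_C$. For $b\in T$ over $C$ put $\varepsilon(b)=d_C(b,b_0)+v$. Then for all $b,b'\in T$ and $a\in A$ over $C$,
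$$\pi(\varepsilon(b))=[z]_C-[b]_C,\qquad\varepsilon(b)=d_C(b,b')+\varepsilon(b'),\qquad\varepsilon(a)=d_C(a,z).\tag{2}$$
Moreover $\varepsilon(a)\ne0$. Indeed, every common predecessor of $a$ and $z$ lies in $C$.

*Case 1: $\varepsilon(b)\ne0$ for every $b\in T$ over $C$.* Form the charted tree $T\cup D$, in which the nodes of $D$ have the same predecessors and charts as in $B$. The cuts with a node of $D$ over them are of three kinds.

- For $C$ itself, put $d_C(b,x)=-d_C(x,b)=\varepsilon(b)$ and $d_C(x,x')=0$, for $b\in T$ and $x,x'\in D$.
- For $C'\subsetneq C$, let $d_{C'}$ treat every node of $D$ as it treats the nodes of $C\setminus C'$.
- If $C'$ meets $D$, then all nodes over $C'$ are in $D$. Put $d_{C'}=0$.

By (2), Lemma 3.2 (ii) and the case assumption, conditions (a)–(c) hold. This contradicts the maximality of $T$.

*Case 2: $\varepsilon(b)=0$ for some $b$.* Then $[b]_C=[z]_C$. By Lemma 3.2 (iii), there are $x\in D$, a node $x'\le b$ over $C$, and an isomorphism $\varphi:B_{\le x}\to T_{\le x'}$ fixing $C$. For every $u\in D$ with $u\le x$ we have $d_C(\varphi(u),b)=0$, and so $\varepsilon(\varphi(u))=0$. Hence $\varphi(u)\notin A$, and $\mathrm{id}_A\cup\varphi$ is an embedding of charted trees.

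This embedding preserves $d_C$, because for $a\in A$ over $C$,
$$d_C(a,\varphi(u))=\varepsilon(a)-\varepsilon(\varphi(u))=d_C(a,z)=d_C(a,u).$$
It preserves $d_{C'}$ for $C'\subsetneq C$, since there both $u$ and $\varphi(u)$ can be replaced by a node of $C\setminus C'$. At cuts meeting $D$, all the relevant values are $0$. So we have extended the embedding to a larger subtree, a contradiction. ∎

**3.6 Corollary.** *Any isomorphism between subtrees of two maximal $\Gamma$-trees extends to an isomorphism of the trees. In particular, all maximal $\Gamma$-trees are isomorphic.*

**Proof.** By Lemma 3.5 it extends to an embedding. The range is a maximal $\Gamma$-tree, so the embedding is onto. ∎

For nodes $z,z'$ of a $\Gamma$-tree, let $C(z,z')$ be the cut consisting of the nodes which are $\le z$ and $\le z'$. If $z$ and $z'$ are incomparable, then both are over this cut, and we write $d(z,z')$ for $d_{C(z,z')}(z,z')$. By (c), it is nonzero. Put $z\prec z'$ if either $z<z'$, or the two nodes are incomparable and $d(z,z')$ is positive.

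**3.7 Lemma.** *The relation $\prec$ is a linear order.*

**Proof.** For distinct $z,z'$, exactly one of $z\prec z'$ and $z'\prec z$ holds. So it suffices to exclude cycles of length three. Given three distinct nodes, let $C$ be the cut of nodes which are $\le$ all three. If one of the three is in $C$, it precedes the other two.

Otherwise all three are over $C$. By (c) and the choice of $C$, they do not all lie in one class of the relation $d_C=0$. By (a), positivity of $d_C$ orders these classes linearly, and $\prec$ agrees with this order on nodes from different classes. So there is no cycle. ∎

The following theorem is all that we need from the construction.

**3.8 Theorem.** *There are a linear order $(T(\Gamma),\prec)$ and functions $r:T(\Gamma)^2\to\mathcal P(\omega)$ and $u_n:T(\Gamma)^2\to\Gamma$, $n<\omega$, with the following properties.*

*(i) $|T(\Gamma)|\le2^{|\Gamma|+\aleph_0}$.*

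*(ii) Every partial map of $T(\Gamma)$ into itself which preserves the values of $r$ and of all $u_n$ extends to an order automorphism which preserves them.*

*(iii) For every order automorphism $g$ of $\Gamma$, there is an order automorphism $\hat g$ of $T(\Gamma)$ which preserves $r$ and satisfies $u_n(\hat g(z),\hat g(z'))=g(u_n(z,z'))$ for all $n,z,z'$.*

*(iv) If $\square_\theta$ holds and $\theta+1$ embeds in $\Gamma$, then $\theta^+$ embeds in $T(\Gamma)$.*

**Proof.** Let $T=T(\Gamma)$ be a maximal $\Gamma$-tree, ordered by $\prec$. Then (i) is Lemma 3.4. Since $\prec$ extends the tree order, (iv) follows from Lemma 2.7 and from Lemma 3.5 with $A=\emptyset$.

The *code* of a pair $(z,z')$ consists of $\ell(z)$, $\ell(z')$, an indication of which of the following cases holds, and the data listed in that case.

- If $z'\le z$, we list $\iota_z^{-1}(z')$.
- If $z<z'$, we list $\iota_{z'}^{-1}(z)$.
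- Otherwise write $d(z,z')=\sum_{k<m}n_k(\bar x_k,p_k)$, with nonzero coefficients and with the terms in increasing order. Here $m\ge1$. We list the integers $n_k$ and the sequences $\iota_z^{-1}(\bar x_k)$, $\iota_{z'}^{-1}(\bar x_k)$ and $p_k(\bar x_k)$ in $W^\omega$.

A code is a countable array of integers and finite labelled trees. Erasing the labels leaves one of at most $2^{\aleph_0}$ patterns. Identify these patterns with subsets of $\omega$, and let $r(z,z')$ be the pattern of the code. Let $u_n(z,z')$, $n<\omega$, list the labels, with repetitions if necessary, in an order depending only on the pattern. Then $r$ and the $u_n$ together determine the code. Isomorphisms of $\Gamma$-trees preserve codes and $\prec$.

(ii) The code of $(z,z')$ determines the set of pairs $(a,a')$ with $\iota_z(a)=\iota_{z'}(a')$. This is clear if $z$ and $z'$ are comparable. Otherwise it holds because $\bar x_0$ is cofinal in $C(z,z')$. So if $f$ preserves codes, then
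$$\iota_z(a)\mapsto\iota_{f(z)}(a)\qquad(z\in\mathrm{dom}\,f,\ a\le\ell(z))$$
is a well-defined isomorphism of charted trees between two subtrees of $T$, and it extends $f$.

This isomorphism preserves $d$. To see this, let $x\le z$ and $x'\le z'$ be over a cut $C$. Then $d_C(x,x')=d_C(z,z')$. This value is $0$ unless $z$ and $z'$ are incomparable and $C=C(z,z')$, and in that case it is given by the code. Now apply Corollary 3.6.

(iii) By acting on labels, $g$ acts on letters and words, preserving their order and weights. By induction on weight, $g\circ j_e=j_{g(e)}\circ g$. Hence $g$ permutes $W$, and $g\circ\iota_a=\iota_{g(a)}\circ g$.

Define $T^g$ to have the same nodes and tree order as $T$, with letters $g(\ell(z))$ and charts $\iota_z\circ g^{-1}$. The threads of a cut in $T^g$ are the maps $g\circ p$, where $p$ is a thread of it in $T$. The substitution $(\bar x,p)\mapsto(\bar x,g\circ p)$ preserves the order of $S(C)$ and the equivalence of threads. Transfer $d$ along it.

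Then $T^g$ is a $\Gamma$-tree. It is maximal, because the same operation with $g^{-1}$ would turn a proper extension of $T^g$ into one of $T$. It has the same $\prec$ and $r$ as $T$, and its functions $u_n$ are those of $T$ followed by $g$. By Corollary 3.6 there is an isomorphism $\hat g:T^g\to T$, and it is as required. ∎

## 4. Absolutely homogeneous structures

We now iterate Theorem 3.8. The language consists of $<$, unary predicates $P_i$ for $i<\mu$, and binary predicates $R_n$ and binary function symbols $F_n$ for $n<\omega$. The *colour* of an element $x$ is the set $\{i<\mu:P_i(x)\}$.

Fix $\alpha<(2^\mu)^+$. We define linear orders $X_\beta$, $\beta\le\alpha$, each with a largest element, as ordered sums:
$$X_0=\omega+1,\qquad X_{\beta+1}=X_\beta+T(X_\beta)+1,\qquad X_\delta=\Big(\bigcup_{\beta<\delta}X_\beta\Big)+1\quad(\delta\text{ limit}).$$
Thus $X_\alpha$ is the union of at most $2^\mu$ *pieces*, each of which is a single point or one of the sets $T(X_\beta)$. We give each piece a colour of its own. If $z,z'\in T(X_\beta)$, we put $F_n(z,z')=u_n(z,z')\in X_\beta$, and we let $R_n(z,z')$ hold iff $n\in r(z,z')$. For all other pairs, $F_n(z,z')=z$ and $R_n(z,z')$ fails. Each $X_\beta$ is a substructure of $X_\alpha$, and it is invariant under automorphisms.

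**4.1 Lemma.** *$X_\alpha$ is absolutely homogeneous.*

**Proof.** Let $f:A\to A'$ be an isomorphism between substructures. It preserves the pieces. We construct an increasing sequence of automorphisms $g_\beta$ of $X_\beta$, $\beta\le\alpha$, such that $g_\beta$ extends $f\restriction X_\beta$. Let $g_0$ be the identity. At limits take the union and fix the new point.

Suppose that $g=g_\beta$ is given, and let $\hat g$ be as in Theorem 3.8 (iii). If $z,z'\in A\cap T(X_\beta)$, then $u_n(z,z')\in A\cap X_\beta$. Therefore
$$u_n(f(z),f(z'))=f(u_n(z,z'))=g(u_n(z,z')).$$
Also $f$ preserves $r$. Hence the restriction of $\hat g^{-1}f$ to $A\cap T(X_\beta)$ preserves the values of $r$ and of all $u_n$. Extend it to $k$ by Theorem 3.8 (ii). Let $g_{\beta+1}$ act as $g$ on $X_\beta$ and as $\hat gk$ on $T(X_\beta)$, and let it fix the last point. This is an automorphism of $X_{\beta+1}$ extending $f\restriction X_{\beta+1}$. ∎

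**Proof of Theorem 1.3.** By induction on $\beta\le\alpha$, Theorem 3.8 (i) gives $|X_\beta|\le\beth_\beta$, and Theorem 3.8 (iv) shows that $\omega_\beta+1$ embeds in $X_\beta$. At a limit $\delta$, concatenate the sequences found in the pieces $T(X_\beta)$, $\beta<\delta$. Lemma 4.1 completes the proof. ∎

Under GCH this gives $|X_\beta|=\aleph_\beta$. One consequence is that amalgamation does not lower the Hanf number for the existence of large models, even for universal classes.

**4.2 Corollary.** *Assume the hypotheses of Theorem 1.2, and let $\mu\le\chi<\beth_{(2^\mu)^+}$. Then there is a universal class in a language of power $\mu$ which has amalgamation and joint embedding, has a model of power $\chi$, and has no larger model.*

**Proof.** Let $\chi=\aleph_\alpha$, and take the class of structures which embed in $X_\alpha$. By Lemma 4.1, any two embeddings of one structure into $X_\alpha$ differ by an automorphism. This gives amalgamation. It also allows us to embed the members of any increasing chain coherently, so the class is closed under unions of chains. The remaining properties are clear. ∎

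## 5. Spectra of stability

It remains to turn $X_\alpha$ into a monster model. We add Hahn products whose distances lie in the orders $X_\beta$. Throughout this chapter, $\alpha$ satisfies the hypotheses of Theorem 1.3, and $\Omega>|X_\alpha|$ is the cardinality of the monster.

For $\beta\le\alpha$, let $H_\beta$ be the set of functions $a:X_\beta\to\Omega$ whose support $\{y:a(y)\ne0\}$ is well-ordered. For distinct $a,b\in H_\beta$, let $\Delta(a,b)$ be the least $y$ such that $a(y)\ne b(y)$. With the convention that $\Delta(a,a)$ is larger than everything, we have
$$\Delta(a,c)\ge\min\{\Delta(a,b),\Delta(b,c)\},\quad\text{with equality if }\Delta(a,b)\ne\Delta(b,c).\tag{3}$$

**5.1 Definition.** For $\gamma\le\alpha+1$, the structure $\mathbf M_{\alpha,\gamma}$ is the disjoint union of $X_\alpha$, the sets $H_\beta$ for $\beta<\gamma$, and a set $Q$ of power $\Omega$. Each of the new pieces gets a new colour. We add a function symbol for $\Delta$ on pairs of distinct elements of the same $H_\beta$. In all cases not yet specified, the binary relations fail and the functions return their first argument.

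We may assume that enough colours were left unused in Chapter 4. The language has power $\mu$, and the structure has power $\Omega$.

**5.2 Lemma.** *Let $\mathbf M=\mathbf M_{\alpha,\gamma}$.*

*(i) Every isomorphism between substructures of power $<\Omega$ extends to an automorphism. In particular, $\mathbf M$ is homogeneous.*

*(ii) If $\xi\ge|X_\alpha|$ and $\xi^{|X_\beta|}=\xi$ for all $\beta<\gamma$, then $\mathbf M$ is $\xi$-stable.*

*(iii) If $\mathbf M$ is $\xi$-stable, then $\xi\ge|X_\alpha|$ and $\xi^{\aleph_\beta}=\xi$ for all $\beta<\gamma$.*

**Proof.** (i) An automorphism $g$ of $X_\alpha$ extends to $\mathbf M$, acting on $H_\beta$ by $a\mapsto a\circ g^{-1}$. So by Lemma 4.1, we may assume that the given isomorphism $f$ fixes the elements of $X_\alpha$ in its domain. Then $f$ preserves the values of $\Delta$. The piece $Q$ causes no difficulty. By back and forth, it suffices to extend a $\Delta$-preserving map $f:A\to H_\beta$, where $A\subseteq H_\beta$ and $|A|<\Omega$, to one more point $a$.

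Let $Y=\{\Delta(a,b):b\in A\}$. Suppose first that $Y$ has a largest element $y=\Delta(a,b)$. Let $a'$ agree with $f(b)$ below $y$, differ at $y$ from every $f(c)$, $c\in A$, and vanish above $y$.

If $Y$ has no largest element, let $a'$ agree with $f(b)$ below $\Delta(a,b)$ for each $b\in A$, and vanish elsewhere. These requirements are compatible by (3). The support of $a'$ is a union of well-ordered initial segments, so it is well-ordered.

In both cases (3) gives $\Delta(a',f(c))=\Delta(a,c)$ for all $c\in A$.

(ii) It is enough to count types of single elements over a set $A\supseteq X_\alpha$ of power $\xi$. Such a set is a substructure. By (i), the elements of $Q\setminus A$ all have the same type, and the type of $a\in H_\beta\setminus A$ is determined by the function $b\mapsto\Delta(a,b)$ on $A\cap H_\beta$.

Let $Y$ be the range of this function. For each $y\in Y$, choose $b_y\in A\cap H_\beta$ with $\Delta(a,b_y)=y$. The family $(b_y)_{y\in Y}$ determines the function: by (3), $\Delta(a,c)$ is the largest $y\in Y$ such that $\Delta(b_y,c)\ge y$. So $H_\beta$ contributes at most $\xi^{|X_\beta|}=\xi$ types. Since $|\gamma|\le|X_\alpha|\le\xi$, there are at most $\xi$ types in all.

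(iii) Apply Fact 1.1 (iii) to the relation "$x=x'$, or neither $x$ nor $x'$ is in $X_\alpha$". This gives $\xi\ge|X_\alpha|$.

Let $\sigma$ be the least cardinal with $\xi^\sigma>\xi$. Then $\sigma\le\xi$ and $\xi^{<\sigma}=\xi$. Suppose that $\sigma\le\aleph_\beta$ for some $\beta<\gamma$, and let $(y_i)_{i<\sigma}$ be strictly increasing in $X_\beta$. For $\eta\in\xi^{\le\sigma}$, let $a_\eta\in H_\beta$ take the value $1+\eta(i)$ at $y_i$ for $i\in\mathrm{dom}\,\eta$, and the value $0$ elsewhere.

If $\eta,\eta'\in\xi^\sigma$ differ at $i$, then the formula $\Delta(x,a_{\eta\restriction(i+1)})>y_i$ holds of $a_\eta$ and fails of $a_{\eta'}$. Thus there are $\xi^\sigma>\xi$ types over the set
$$\{a_\eta:\eta\in\xi^{<\sigma}\}\cup\{y_i:i<\sigma\},$$
which has power $\xi$. This is a contradiction. ∎

**Proof of Theorem 1.2.** By Fact 1.1, (i) implies (ii). So assume (ii). By GCH, $\chi=\aleph_\alpha$ for some $\alpha<(2^\mu)^+$. Also $\kappa=\aleph_\gamma$ for some $\gamma\le\alpha$, because $\chi^{<\kappa}=\chi$. Let $\mathbf M=\mathbf M_{\alpha,\gamma}$. Since $|X_\beta|=\aleph_\beta$ for all $\beta\le\alpha$, Lemma 5.2 shows that
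$$\mathbf M\text{ is }\xi\text{-stable}\iff\xi\ge\chi\ \text{ and }\ \xi^{<\kappa}=\xi .$$
Hence $\lambda(\mathbf M)=\chi$.

Given a regular cardinal $\sigma$, take a sufficiently large strong limit cardinal $\xi$ of cofinality $\sigma$. By the equivalence above, $\mathbf M$ is $\xi$-stable iff $\kappa\le\sigma$. By Fact 1.1 (ii), it is $\xi$-stable iff $\kappa_r(\mathbf M)\le\sigma$. So $\kappa_r(\mathbf M)=\kappa$. ∎

Without GCH, the same structures give the following.

**5.3 Corollary.** *Let $\alpha<(2^\mu)^+$ and assume $\square_{\aleph_\beta}$ for all $\beta<\alpha$. In a language of power $\mu$, there is a superstable homogeneous $\mathbf M$ with $\lambda(\mathbf M)\ge\aleph_\alpha$, and there is a stable homogeneous $\mathbf M'$ with $\kappa_r(\mathbf M')>\aleph_\alpha$.*

**Proof.** Take $\mathbf M=\mathbf M_{\alpha,0}$ and $\mathbf M'=\mathbf M_{\alpha,\alpha+1}$. By Lemma 5.2, $\mathbf M$ is $\xi$-stable exactly when $\xi\ge|X_\alpha|$. By the same lemma, $\mathbf M'$ is stable, but it is not stable in any cardinal of cofinality $\le\aleph_\alpha$. Now use Fact 1.1 (ii). ∎

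Two problems remain open. For the first, note what the method gives in ZFC. The ordinal $2^\mu$, with all its points coloured differently, is absolutely homogeneous. The proof of Lemma 5.2, applied to this order, gives a stable $\mathbf M$ with $\lambda(\mathbf M)=2^{2^\mu}$.

**5.4 Question.** Does ZFC prove that the bound in Fact 1.1 (i) is optimal? Or is it consistent, relative to large cardinals, that every stable homogeneous structure in a countable language is $2^{2^{\aleph_0}}$-stable?

The codes in Theorem 3.8 allow $2^{\aleph_0}$ patterns, and so the construction does not address the following case.

**5.5 Question.** How large can $\lambda(\mathbf M)$ be if $\mathbf M$ realizes only countably many types over the empty set?
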